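# Bounded Tree Edit Distance with Metric Weights: A Quartic Algorithm and a Matching Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weighted tree edit distance is the minimum total cost of node insertions, deletions, and relabelings that turn one ordered labeled forest into another. For forests with $n$ nodes and distance $k$, with every edit costing at least one, the best published running times are $O(nk^2\log n)$ and $O(n+k^6\log k)$ [Kociumaka and Shahali, ESA'25]. Known hardness results explain only a cubic dependence on $k$.

We determine this dependence for combinatorial algorithms when the edit costs form a metric. We give a randomized $\tilde O(n+k^4)$-time algorithm for arbitrary real metric costs. We also reduce 4-Clique on $N$ vertices to instances with $n=O(N^2)$, $k=O(N)$, and costs in $[1,2]$. Thus the exponent $4$ is optimal under the combinatorial 4-Clique hypothesis.

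The algorithm samples points of an optimal alignment and organizes the remaining work along a triangulated polygon. It examines expensive transitions only where a monotone potential grows.

## 1 Introduction

The *tree edit distance* [Sel77, Tai79] compares hierarchical objects such as RNA secondary structures, parse trees, and XML documents. It is the minimum cost of transforming one rooted, ordered, labeled forest into another by inserting, deleting, and relabeling nodes. In applications, the cost of an edit usually depends on the labels involved. The resulting *weighted* distance $\mathsf{ted}^w$ can be computed in $O(n^3)$ time [DMRW10], and the problem is equivalent to All-Pairs Shortest Paths [BGMW20, NPSVXY25].

The compared forests are often similar, which motivates running times that depend on the distance $k$. For this parameter to be meaningful, costs are normalized to be at least one. Strings admit running times of $O(n+k^2)$ for unit costs [LV88] and $\tilde O(n+k^3)$ for general costs [CKW23]. For weighted trees, Das, Gilbert, Hajiaghayi, Kociumaka, and Saha [DGHKS23] obtained $O(n+k^{15})$, and Kociumaka and Shahali [KS25] improved this to $O(n+k^6\log k)$. Both results assume the triangle inequality. The reduction of [BGMW20] accounts only for the exponent $3$, which leaves the following question.

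> *What is the smallest exponent $\alpha$ for which weighted tree edit distance can be computed in $\tilde O(n+k^\alpha)$ time?*

**Results.** We answer this question for metric costs and combinatorial algorithms. A *normalized metric* is a metric $w$ on $\Sigma\cup\{\varepsilon\}$ whose nonzero values are at least one. Relabeling $a$ to $b$ costs $w(a,b)$, and inserting or deleting $a$ costs $w(a,\varepsilon)$. We assume constant-time access to $w$ and constant-time arithmetic on costs.

**Theorem 1.1.** *Given forests $F,G$ with $n$ nodes in total and a normalized metric $w$, a randomized algorithm computes $k=\mathsf{ted}^w(F,G)$ in $\tilde O(n+k^4)$ time, correctly with high probability.*

The running time is near-linear up to $k=n^{1/4}$, compared with $k=n^{1/6}$ before. It improves on both bounds of [KS25] whenever $n^{1/6}\ll k\ll n^{1/2}$.

Our algorithm is combinatorial, in the customary sense that it avoids fast matrix multiplication. The *combinatorial 4-Clique hypothesis* states that no such algorithm detects a 4-clique in an $N$-vertex graph in $O(N^{4-\epsilon})$ time for a constant $\epsilon>0$; see, e.g., [ABW18].

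**Theorem 1.2.** *Detecting a 4-clique in an $N$-vertex graph reduces in $O(N^2)$ time to computing $\mathsf{ted}^w(F,G)$, where $n=O(N^2)$, the distance is $O(N)$, and $w$ is a metric with nonzero values in $[1,2]$. Under the combinatorial 4-Clique hypothesis, therefore, no combinatorial algorithm runs in $O(n^{2-\epsilon}+k^{4-\epsilon})$ time.*

Unlike the algorithm of [KS25], ours is randomized and requires symmetric costs. Theorem 1.2 does not exclude faster algebraic algorithms.

### Roadmap

Section 2 fixes notation, Section 3 outlines the proofs, and Section 4 discusses related work. Section 5 proves Theorem 1.1 apart from one lemma on periodic contexts, which is proved in Section 6. Section 7 proves Theorem 1.2.

## 2 Preliminaries

### 2.1 Forests and Alignments

We identify $F$ and $G$ with their balanced strings $X$ and $Y$ of labeled parentheses. The two parentheses of a node $u$, called *twins*, are at positions $o(u)$ and $c(u)$. We write $F(u)$ for the subtree of $u$ and $|u|$ for its length as a string.

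An *alignment* of a balanced fragment $X[x..x')$ onto a *target* $Y[y..y')$ is a monotone grid path from $(x,y)$ to $(x',y')$. Its edges delete, insert, or align parentheses. Whenever two parentheses are aligned, their twins must be aligned too, and the two nodes are then *matched*, whether or not their labels agree. In particular, a parenthesis whose twin lies outside the target is inserted. The *shift* of a grid point $(x,y)$ is $y-x$, and changing the shift by one costs at least one. An alignment is *optimal* if it has minimum cost for its source and target.

Each parenthesis pays the full cost of its node's edit, so the optimum for $X$ and $Y$ is $2\,\mathsf{ted}^w(F,G)$. In Sections 2–6, $k$ is a power of two exceeding this optimum, and we consider only alignments of cost less than $k$.

A parenthesis with label $a$ has *weight* $w(a,\varepsilon)$. We write $\|\cdot\|$ for the total weight of the parentheses in a fragment or in a set of nodes. For any part of an alignment, its *net* is the weight it consumes in $Y$ minus the weight it consumes in $X$. Its *excess* is $\mathrm{cost}-|\mathrm{net}|$. The triangle inequality, applied to each edit, gives the following.

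**Observation 2.1.** *A part with $a$ deletions and $b$ insertions has excess at least $2\min(a,b)\ge0$. The excess of a disjoint union of parts is at least the sum of their excesses.*

### 2.2 Contexts and Tables

A *context* is a tree from whose interior a balanced fragment, the *hole*, has been removed. We also allow the empty context. As a string, a context consists of a left *side* and a right side. Its *spine* consists of the nodes enclosing the hole. The *step* of a spine node comprises its parentheses and the trees attached to it on either side.

A *table* for a balanced fragment is a set of its alignments, at most one per target. Only targets and costs are stored. A table *covers* an alignment if it has an entry with the same target and no greater cost. Tables of adjacent fragments are combined by a min-plus product.

Fix a *window* of $O(E)$ consecutive shifts. The *side graph* of a forest, or of one side of a context, has the grid points in this window as its vertices. It has the deletion and insertion edges. For each node $u$ contained in the side and each node $v$ of $G$, it also has an edge $(o(u),o(v))\to(c(u)+1,c(v)+1)$, provided that both points are vertices. This edge represents an alignment of $F(u)$ onto $G(v)$ that is no more expensive than any in-window alignment matching $u$ with $v$. The graph has constant degree, and its paths cover all in-window alignments of the side that leave the spine unmatched.

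**Lemma 2.2** ([Kle98, KS25]). *For a forest or context of length $\ell$ and windows of $O(E)$ shifts, the side graphs can be built in $\tilde O(\ell E^2)$ time. In the same time, a table for the hole of a context can be extended to each spine node, covering all in-window extensions.*

This is Klein's dynamic program with the pruning of [KS25, Section 3], applied to translated windows. It visits $O(\ell\log\ell)$ fragments of $X$, including the interior of every node, and $O(E^2)$ targets for each. We refer to it as *explicit* processing.

### 2.3 Potentials

For a nonempty table $T$ and a function $f$, define
$$\Phi_T(z)=\min_{\mathcal A\in T}\bigl(\mathrm{cost}(\mathcal A)+|z-\mathrm{net}(\mathcal A)|\bigr),\qquad \langle f\rangle=\sum_{z\in\frac12\mathbb Z,\ |z|\le 2k}f(z).$$
By Observation 2.1, $\Phi_T(z)\ge|z|$. Moreover, $\Phi_{T'}\ge\Phi_T$ whenever every entry of $T'$ extends an entry of $T$. Such a difference $\Phi_{T'}-\Phi_T$ satisfies the assumptions of the next observation.

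**Observation 2.3.** *Let $f\ge0$ be 2-Lipschitz, bounded by $O(k)$, and constant on each of $(-\infty,-k]$ and $[k,\infty)$. Then $(\max f)^2=O(1+\langle f\rangle)$.*

Indeed, $f\ge\frac12\max f$ within distance $\frac14\max f$ of a maximizer in $[-k,k]$.

## 3 Technical Overview

Explicitly processing a block of length $O(k)$ takes $\tilde O(k^3)$ time, so we can afford only $\tilde O(k)$ such blocks. All other blocks need narrower windows or must be handled through periodicity.

### 3.1 Choosing the Windows

An aperiodic block has at most one nearby occurrence in $Y$, and an optimal alignment edits only $O(k)$ blocks. Sampling aperiodic blocks at rate $\Theta(1/k)$ therefore gives, with constant probability, points that all lie on an optimal alignment. These points cut both strings into *segments*, each consisting of $\tilde O(k)$ short or periodic pieces.

The segments are not independent, because a node can open in one segment and close in another. Such nodes form non-crossing chords of a polygon whose vertices are the segments, and we run a dynamic program over a triangulation of this polygon. Allowing cost $e$ in a segment takes roughly $k^2e^2$ time. We thus need valid budgets whose squares sum to $\tilde O(k^2)$.

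The difficult case is a *fan*, in which one segment has a large budget and many neighbors. A large shift in the central segment can force a large cost in one of the neighbors. We bound this cost by the growth of a monotone Lipschitz function of the central shift. By Observation 2.3, a neighbor that needs budget $e$ adds $\Omega(e^2)$ to the area under this function.

### 3.2 Periodic Contexts

A periodic sequence of sibling trees can be handled by repeated squaring. For a periodic context, a table has $k^2$ entries, and even one explicit period takes $k^3$ time. We work instead with transitions between consecutive matched pairs of spine nodes.

Transitions that skip nodes on only one spine have a compact representation. Transitions that skip nodes on both spines have positive excess, so we look for them only where $\Phi$ grows. If $\Phi$ grows slowly for long enough, optimal alignments contain a full period of cost zero. The values then repeat, and we can skip the remaining periods.

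### 3.3 The Lower Bound

We encode the 4-cliques through a vertex $i$ as cheap embeddings of a tree $A_i$ into a fixed tree $B$. The trees $A_i$ have size $O(N)$ and differ in only three labels. The second forest contains one spare copy of $B$, so an alignment of cost $O(N)$ can select any one of the $N$ embedding problems.

## 4 Related Works

**String Edit Distance:** The $O(n+k^2)$ algorithm [LV88] uses monotonicity along diagonals [Ukk85], and our potential is a weighted substitute for this property. Cassis, Kociumaka, and Wellnitz [CKW23] gave an $\tilde O(n+\sqrt{nk^3})$-time algorithm for weighted strings. Their lower bound concatenates a batch of similar instances, an idea that we also use. Gorbachev and Kociumaka [GK25] gave faster algorithms for integer weights.

**Tree Edit Distance:** For unit costs, Akmal and Jin [AJ21] achieved $O(nk^2\log n)$ time. Horizontal and vertical periodicity, and the use of aperiodic fragments to synchronize alignments, come from [DGHKSS22, DGHKS23]. Repeated squaring for periodic inputs appears in [CKW23, KS25]. See [HKNS26] for recent approximate and dynamic algorithms.

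**Lower Bounds:** Bringmann, Gawrychowski, Mozes, and Weimann [BGMW20] encode triangles in caterpillars, using linear cost terms to force equalities between indices. Hu, Nogler, and Saha [HNS25] add a fourth vertex by changing a few nodes per round, obtaining a dynamic lower bound. Section 7 uses both ideas, with a different gadget in which no node of the first tree is deleted. The APSP and weighted clique hypotheses have recently been refuted by algebraic methods [AVW26], and we do not rely on them.

## 5 Bounded Tree Edit Distance in $\tilde O(n+k^4)$ Time

In this section, we prove Theorem 1.1. Fix an optimal alignment $\mathcal A^*$ of $X$ onto $Y$.

### 5.1 Items and Pins

A node $u$ of $F$ is *large* if $|u|>20k$. A large node is *plain* if it has a large child of length at least $|u|-4k$, and *special* otherwise. A *chain* is a maximal path of plain nodes, viewed as a sequence of steps of length at most $4k$ each. A *row* is a maximal sequence of consecutive non-large trees whose roots are children of a special node or roots of $F$. The *units* of a chain or row are its steps or trees. A sequence of units is *periodic* if it has a period whose units have total length at most $4k$.

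Cut each chain and row into *chunks* of length between $8k$ and $28k$, plus a shorter remainder. The joint between two consecutive chunks is *rigid* if their concatenation is not periodic. Cutting at the rigid joints and separating the remainder produces the *items*. Consecutive periodic pairs of chunks overlap in at least two repetitions of either period. By the periodicity lemma [FW65], every item is therefore periodic or has length $O(k)$.

Rigid joints and special nodes are called *sites*. There are $O(n/k)$ sites. Each proposes grid points as follows, considering only shifts of absolute value less than $k$.

1. A joint in a row finds an occurrence of its two chunks in $Y$. It proposes the joint paired with its image.
2. A joint in a chain finds an occurrence of its two chunks as a context around a subtree of $G$. It proposes both ends of the subtree just below the joint, paired with their images.
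3. A special node $u$ without a large child finds an occurrence of $F(u)$. It proposes both ends, paired with their images.
4. Any other special node $u$ finds the lowest node $v$ whose parentheses are at distance less than $k$ from those of $u$. It proposes $(o(u),o(v))$ and $(c(u)+1,c(v)+1)$.

Sample each site independently with a sufficiently small probability $\Theta(1/k)$. The proposed points, together with $(0,0)$ and $(|X|,|Y|)$, are the *pins* $p_1,\dots,p_M$, listed in order. Standard pattern matching finds the items and pins in $\tilde O(n)$ time.

**Lemma 5.1.** *With probability at least $1/2$, the alignment $\mathcal A^*$ passes through all pins, $M=O(1+n/k^2)$, and between consecutive pins $X$ meets $\tilde O(k)$ items and special nodes.*

*Proof.* Call a site *bad* if it has no proposal or proposes a point outside $\mathcal A^*$. We show that $O(k)$ sites are bad.

The occurrences in cases 1–3 are unique. In case 1, two occurrences give a string period $p<2k$. The suffix starting at $p$ is also a prefix of a balanced string, so it is balanced. The period thus consists of whole trees, contradicting rigidity. In case 2, the two holes are nested and their lengths differ by less than $4k$, which again makes the chunks periodic. In case 3, two distinct subtrees of equal length cannot overlap.

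Such a site is therefore bad only if $\mathcal A^*$ makes an edit in its pattern or, in case 2, at the root of its hole. Each edit affects $O(1)$ sites.

In case 4, suppose that $u$ is matched to a node other than $v$, necessarily an ancestor of $v$. If $v$ were matched, its partner would be a proper descendant of $u$ of length greater than $|u|-4k$, making $u$ plain. Hence $u$ is bad only if $u$ is deleted or $v$ is inserted. The same length comparison shows that distinct sites of this type choose distinct nodes $v$.

Thus no bad site is sampled with probability $0.9$. Markov's inequality bounds $M$. With high probability, only $O(k\log n)$ site positions lie between consecutive pins. Finally, write $X$ as a sequence of rows, chain sides, and parentheses of special nodes. Any four consecutive members include a parenthesis of a special node, which gives the last claim. ∎

We assume from now on that these events hold.

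### 5.2 Processing Chains and Forests

The next two lemmas hold with any forest in place of $G$. The first is our main technical tool, and we defer its proof to Section 6.

**Lemma 5.2.** *Let $C$ be a chain item, let $1\le E\le k$, and let $\kappa\le k$. Fix a window of radius $2E$ for each side. Let $T$ be a table for the hole with endpoints in these windows and costs in $[\kappa-E,\kappa)$. We can compute a table $T'$ of extensions of $T$ through $C$ that covers all in-window extensions of cost less than $\kappa$. If some such extension spends $\beta$ on $C$, the running time is*
$$\tilde O\bigl(|C|+kE^2+k^3\beta+k^2\langle\Phi_{T'}-\Phi_T\rangle\bigr).$$

**Lemma 5.3.** *Let $R$ be a balanced fragment consisting of $b$ items and special nodes. Given a shift $\sigma$ and a budget $1\le e\le k$, we can cover all alignments of $R$ that have cost at most $e$ and initial shift within $e$ of $\sigma$. If some such alignment has cost $\beta$, the running time is $\tilde O(|R|+(b+1)ke^2+k^3\beta)$.*

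*Proof.* Work bottom-up in the window of radius $2e$ around $\sigma$. At a special node, multiply the tables of its row items and large children, and process the node itself explicitly. For chain items, apply Lemma 5.2 with $E=\kappa=\min(2e,k)$. Process short row items explicitly.

In a periodic row item, repeatedly take the longest prefix of remaining trees that occurs in $Y$ at a shift in the window, followed by one more tree. Longest common extension queries find this prefix in $\tilde O(e)$ time. Every iteration except the last contains an edit of the alignment of cost $\beta$. Away from the first and last $O(k)$ characters of the prefix, the side graph is periodic. Repeated min-plus squaring therefore handles an iteration in $\tilde O(ke^2)$ time.

It remains to sum the potential terms. Partition the large nodes into heavy paths [ST83]. Along a heavy path with top $u$, each table extends the previous one. If the given alignment spends $\beta_u$ on $F(u)$, the last potential is at most $|z|+2\beta_u$. The increments on this path thus sum to $O(k\beta_u)$. Over all heavy paths, $\sum\beta_u=O(\beta\log n)$. ∎

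### 5.3 The Polygon Decomposition

For $0<i<M$, *segment* $i$ consists of the fragments of $X$ and $Y$ between $p_i$ and $p_{i+1}$. Segments $0$ and $M$ are empty. A node has *zone* $(i,j)$ if it opens in segment $i$ and closes in segment $j$.

From now on, alignments are required to pass through the pins, and optimality refers to such alignments. For the underlying node matching, this requirement says exactly that matched nodes have equal zones.

The zones $(i,j)$ of $F$ with $i<j$ are non-crossing chords of a polygon on the vertices $0,\dots,M$. Every vertex has degree $\tilde O(k)$. To see this, consider the nested nodes that open in segment $i$ and close later. If a plain node and its large child close in different segments, the pin between them comes with a second pin between their opening parentheses. So the zone changes only at special nodes, and Lemma 5.1 applies. Nodes closing in segment $i$ are symmetric.

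Triangulate each face in a zigzag pattern, which increases degrees by a constant factor. A node of $G$ cannot be matched if its zone is neither an edge nor of the form $(i,i)$. Remove these nodes and add their weight to the answer.

Let $Y_{ij}$ be the forest induced by the nodes of $G$ with zones within $[i,j]$. Orthogonal range queries on twin positions give access to its characters and prefix weights in polylogarithmic time. A table computed against $Y_{ij}$ can be used against a larger forest by inserting the omitted parentheses that fall in the target.

For an edge $(i,j)$, let $P_{ij}$ be the shortest fragment of $X$ that spans $p_{i+1},\dots,p_j$ and all nodes with zones $(a,b)$ satisfying $i\le a<b\le j$. It is balanced because the chords do not cross. If $(i,m,j)$ is a triangle with $i<m<j$, then
$$P_{ij}=C_{ij}(P_{im}\,R_m\,P_{mj}).$$
Here $R_m$ is a forest within segment $m$, and $C_{ij}$ is the context whose spine is the zone $(i,j)$. For $j=i+1$, the hole is empty. The contexts $C_{ij}$ and forests $R_m$ partition $X$ without splitting any item.

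The edges form a binary tree with root $(0,M)$, in which $(i,j)$ has children $(i,m)$ and $(m,j)$. The child spanning more segments is *heavy*, with ties broken arbitrarily. Moving to the heavy child preserves either the left or the right endpoint.

A *fan* is a maximal sequence of heavy moves preserving the same endpoint. A *top edge* is the first edge of a fan or a leaf of the tree. In particular, light children and last edges of fans are top edges. The edges with a given left or right endpoint form a downward path, so each vertex is an endpoint of $O(\log n)$ top edges.

For an edge $f$, let $\mathsf{opt}(f)$ be the minimum cost of aligning $P_f$ onto any fragment of $Y_f$. For a top edge $f$, let $f^-$ be the top edge three fans lower on its heavy path. The endpoints of $f^-$ lie strictly between those of $f$. Put $\mathsf{opt}(f^-)=0$ if $f^-$ does not exist, and define $\delta(f)=\mathsf{opt}(f)-\mathsf{opt}(f^-)\ge0$.

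The values $\delta(f)$ on a heavy path sum to at most three times the cost of $\mathcal A^*$ on the fragment of its first edge. Hence
$$\sum_f\delta(f)=O(k\log n).\tag{1}$$

Relative to an edge $(i,j)$, we divide the nodes with zones within $[i,j]$ into four classes:

- the *left group*, with zones $(i,b)$ for $b<j$;
- the *right group*, with zones $(a,j)$ for $a>i$;
- the *spine group*, with zone $(i,j)$;
- the remaining, *inner*, nodes.

A node is *available* to an alignment if both its parentheses lie in the source or both lie in the target. The *reduced cost* $\tilde c$ counts only edits of available nodes. For a group $\gamma$, let $z_\gamma$ be the weight of its available $G$-nodes minus that of its available $F$-nodes. Since matches preserve zones, the group contributes at least $|z_\gamma|$ to $\tilde c$.

**Lemma 5.4.** *If $\mathcal A$ is optimal and $\mathcal A'$ has the same source, then $\tilde c(\mathcal A)\le\tilde c(\mathcal A')+\sum_\gamma|z_\gamma(\mathcal A)-z_\gamma(\mathcal A')|$.*

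*Proof.* Within each group, the sets of available $G$-nodes are nested. They are suffixes in preorder for the left group, prefixes in postorder for the right group, and bottom parts of a path for the spine group. Thus the sum is the weight of the symmetric difference of the two available sets. Adding or removing an available node $v$ increases the cost of a node matching by at most $\|v\|$, by the triangle inequality. Finally, $\mathcal A$ is optimal for its available set. ∎

**Lemma 5.5.** *For a top edge $f$, every optimal alignment of $P_f$ spends at most $\mathsf{opt}(f^-)+2\delta(f)$ on inner nodes. At most $2\delta(f)$ of this is spent on inner nodes whose zones are not within $f^-$.*

*Proof.* Every alignment of $P_f$ spends at least $\mathsf{opt}(f^-)$ on zones within $f^-$. So an alignment $\mathcal B$ attaining $\mathsf{opt}(f)$ satisfies $\sum_\gamma|z_\gamma(\mathcal B)|\le\delta(f)$. Lemma 5.4 gives $\tilde c(\mathcal A)\le\mathsf{opt}(f)+\delta(f)+\sum_\gamma|z_\gamma(\mathcal A)|$. The three groups account for at least the last sum. ∎

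### 5.4 Processing a Fan

Let $f=(i,j)$ be a top edge, and let the *budgets* $r_i,r_j$ of its endpoints be powers of two in $[1,k]$. An optimal alignment of $P_f$ is *cheap* if it spends at most $r_i$ on the left group, $r_j$ on the right group, and $\max(r_i,r_j)$ on the spine group.

We describe a memoized procedure $\mathsf{Solve}(f,r_i,r_j)$. It is given $\mathsf{opt}(f^-)$ and a power of two $\hat\delta\in[1/k,k]$. Let $s$ be the number of moves in the fan starting at $f$. Let $\ell(f)$ be the total length of the contexts and forests used by these moves, or the length of $C_f$ if $f$ is a leaf.

**Lemma 5.6.** *Suppose that $\hat\delta\ge\delta(f)$ and that the recursive calls are correct. Then $\mathsf{Solve}(f,r_i,r_j)$ covers all cheap alignments. Excluding recursive calls, it takes $\tilde O(\ell(f)+k^2(r_i^2+r_j^2+s+k\hat\delta))$ time. The squares of the new budgets it introduces, taking the largest for each vertex, sum to $O(s+k\hat\delta)$.*

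*Proof.* Write $\delta=\delta(f)$. Set $d=\min(k,\max(1,8\hat\delta))$, so that $d^2=O(k\hat\delta)$, and raise $r_i,r_j$ to at least $d$. Fix an alignment $\mathcal B$ attaining $\mathsf{opt}(f)$; it is now cheap. Put
$$E=\min(k,5\max(r_i,r_j)),\qquad\kappa=\min(k,\mathsf{opt}(f^-)+E).$$
By Lemma 5.5, cheap alignments cost less than $\kappa$, so we discard entries of cost at least $\kappa$. The remaining entries spend less than $E$ outside $f^-$. Their shifts there are within $E$ of the shift of the adjacent pin, measured in the current forest. This determines all windows.

**Contexts.** To extend a table through $C_{mj}$ with *left budget* $e$, process chain items by Lemma 5.2 and special spine nodes explicitly. Process the forests attached to special spine nodes by Lemma 5.3. On the left, use $Y_{mm}$ with budget $e$. On the right, use $Y_{jj}$ with budget $E$. The shift $\sigma$ is obtained by counting off, from the pin, equally many parentheses of zone $(m,m)$ or $(j,j)$ in the two strings. Each resulting table is multiplied in at cost $\tilde O(E^3)$.

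If $f$ is a leaf, apply this with left budget $r_i$ to the empty alignment at its pin. The potential grows by at most $2\delta$, and the lemma follows.

**Stages.** Otherwise, assume by symmetry that the fan preserves $j$. List its edges bottom-up as $(m_0,j),\dots,(m_s,j)=f$. We choose a budget $e_t$ for each $m_t$, with $e_0=d$ and $e_s=r_i$. Start with $T_0=\mathsf{Solve}((m_0,j),d,r_j)$. At stage $t\ge1$, put $e'=\min(d,\max(e_t,e_{t-1}))$ and compute two tables.

- $S_t$ is the product of $\mathsf{Solve}((m_t,m_{t-1}),e_t,e')$, the table of $R_{m_{t-1}}$ with budget $e'$, and $T_{t-1}$.
- $T_t$ is the extension of $S_t$ through $C_{m_tj}$ with left budget $e_t$.

For $t<s$, say that $m_t$ *owns* the nodes with a parenthesis in segment $m_t$, except those in the zones $(m_{t+1},m_t)$ and $(m_t,j)$. Call $e_t$ *valid* if no cheap alignment spends more than $e_t$ on these nodes. Restrictions of optimal alignments are optimal. So, while all budgets are valid, the tables cover the restrictions of all cheap alignments.

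By Lemma 5.5, the budget $d$ is always valid. We use it for every $t<s$ outside the range $3\le t\le s-3$. Inside this range, we look for a smaller budget.

**Testing a budget.** For entries of $S_t$, take the groups relative to $(m_t,j)$. The source contains no node of the spine group, so we omit that group from $\tilde c$ and from Lemma 5.4. Let $z_L,z_R$ refer to the left and right groups. Let $\nu_t$ be the weight of all $G$-nodes in the left group minus that of all its $F$-nodes. Define
$$\Psi_t(z)=\min_{\mathcal A\in S_t}\bigl(\tilde c(\mathcal A)+|z_L(\mathcal A)-\nu_t|+|z_R(\mathcal A)-z|\bigr).$$
Completing the left group costs at least $|z_L-\nu_t|$, and changing $z_R$ costs at least the change. Hence the minimized expression never decreases along an alignment, and $\Psi_t$ is nondecreasing in $t$.

A *trial* of a budget $e\le d$ computes $S_t$, $T_t$, and a temporary table $S_{t+1}$, using $e_t=e_{t+1}=e$. Let $\Psi'$ be the function defined by this temporary table. The trial *passes* if $e=d$ or
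$$\max_z\bigl(\Psi'(z)-\Psi_{t-1}(z)\bigr)+|\nu_{t+1}|\le e.\tag{2}$$

**Claim 5.7.** *If a trial passes and the earlier budgets are valid, then its budget is valid.*

*Proof.* Restrict a cheap alignment to the source of $S_{t+1}$. Let $\tilde c,z_L,z_R$ be its values there, and let $a$ be its cost on the nodes owned by $m_t$. Its restriction at stage $t-1$ is covered by $S_{t-1}$.

Between these stages it pays for four disjoint sets: the rest of the left group of $m_{t-1}$, the nodes owned by $m_t$, the available left group of $m_{t+1}$, and the newly available right group. Thus
$$\tilde c\ge\Psi_{t-1}(z_R)+a+|z_L|.$$
Lemma 5.4 gives $\tilde c\le\Psi'(z_R)+|z_L-\nu_{t+1}|$. Together with (2), these inequalities imply $a\le e$. ∎

For $\tau=1,2,4,\dots$, we try all powers of two $1\le e\le\min(d,\sqrt\tau)$. Each trial has a time limit of $\tilde O(b_t+k^2\tau)$, not counting recursive calls. The baseline $b_t$ is the sum of three terms:

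- the lengths of the context and the two forests that it processes;
- $k^2e_{t-1}^2$;
- $kE^2$ times one plus the number of items and special nodes of $C_{m_tj}$ that meet segment $j$.

We keep $S_t$ and $T_t$ from the first trial that finishes and passes. Let $\tau_t$ be its value of $\tau$.

**Claim 5.8.** *We have $\sum_t\tau_t=O(s+k\delta)$.*

*Proof.* Consider the tables finally kept, and write $\Phi_t=\Phi_{S_t}$. They cover the restrictions of $\mathcal B$, which spends at most $\delta$ outside $f^-$. Every entry has $\tilde c\ge\mathsf{opt}(f^-)+|z_R|$. Therefore, for $t<s$,
$$\mathsf{opt}(f^-)+|z|\le\Psi_t(z)\le\mathsf{opt}(f)+2\delta+|z|.\tag{3}$$
Let $\mu$ be the net of the segments strictly between $m_0$ and $j$. Entries of $T_0$ cost at least $\mathsf{opt}(f^-)+|\mathrm{net}-\mu|$, and $|\mathrm{net}(\mathcal B)-\mu|\le\delta$. Hence
$$\Phi_{T_s}-\Phi_{T_0}\le2\delta.\tag{4}$$

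Let $\beta_t$ be the cost of $\mathcal B$ between $S_{t-2}$ and $S_{t+2}$. Define
$$\Delta_t=\beta_t+\max(\Phi_{t+2}-\Phi_{t-2})+\max(\Psi_{t+2}-\Psi_{t-2}),$$
$$V_t=\langle\Phi_{t+2}-\Phi_{t-2}\rangle+\langle\Psi_{t+2}-\Psi_{t-2}\rangle.$$
By (3) and (4), $\Delta_t\le6\delta$ and $\sum_t(V_t+k\beta_t)=O(k\delta)$. Let $e$ be the least power of two that is at least $\max(1,\min(k,\Delta_t))$. Then $e\le d$, and Observation 2.3 gives $e^2=O(1+V_t+k\beta_t)$.

Call a node *local* if its zone lies within $[m_{t+1},m_{t-1}]$. The following alignments spend at most $e$ on local nodes.

- The alignment $\mathcal B$ does, by the definition of $\beta_t$.
- An entry attaining $\Psi_{t+2}(z)$ does. Local nodes are unavailable at stage $t-2$ and inner at stage $t+2$. They avoid the left group of $m_{t-2}$, so their cost is at most $\Psi_{t+2}(z)-\Psi_{t-2}(z)$.
- An entry attaining $\Phi_{t+2}(z)$ does. Its excess in segments $m_{t+1},\dots,m_{t-1}$ is at most $\Phi_{t+2}(z)-\Phi_{t-2}(z)$. The net of these segments is fixed by the pins and has absolute value at most $\beta_t$.

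The trial of $e$ covers the restrictions of all these alignments. In particular, on each of the two light edges, the optimal alignment with the same target costs at most $e$ and is therefore cheap.

Consequently $\Psi'\le\Psi_{t+2}$. Since $|\nu_{t+1}|\le\beta_t$, the trial passes. The potentials $\Phi$ of its tables lie between $\Phi_{t-2}$ and $\Phi_{t+2}$. By Lemmas 5.1–5.3, it takes $\tilde O(b_t+k^2(e^2+k\beta_t+V_t))$ time. Thus $\tau_t=O(1+V_t+k\beta_t)$. ∎

Claim 5.7 proves correctness. Apart from $O(1)$ vertices that receive $d$, each $m_t$ receives budgets of at most $\sqrt{\max(\tau_{t-1},\tau_t,\tau_{t+1})}$, omitting undefined terms. Claim 5.8 thus bounds their squares.

Segment $j$ meets $\tilde O(k)$ items and special nodes, and $s=\tilde O(k)$ by the degree bound. So the baselines and time limits sum to the claimed running time. The $O(1)$ stages without trials are bounded by Lemmas 5.2 and 5.3 together with (4). ∎

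### 5.5 Proof of Theorem 1.1

Process the top edges bottom-up. For each $f$, try $\hat\delta=1/k,2/k,4/k,\dots$ and run $\mathsf{Solve}(f,1,1)$, aborting if it exceeds a bound of Lemma 5.6. Accept $\hat\delta$ if the output has an entry of cost at most $\mathsf{opt}(f^-)+\hat\delta$.

Acceptance certifies $\hat\delta\ge\delta(f)$, so the minimum entry equals $\mathsf{opt}(f)$. Conversely, every $\hat\delta\ge\delta(f)$ is accepted. The accepted value is therefore at most $2\delta(f)+1/k$. We use it in all later calls for $f$.

With memoization, each top edge is processed $O(\log^2k)$ times. Let $\hat e_m$ be the largest budget ever given to vertex $m$. An inherited budget is passed on only to the same vertex. Hence Lemma 5.6 and (1) give $\sum_m\hat e_m^2=\tilde O(M+k^2)$. Each vertex is an endpoint of $O(\log n)$ top edges, so the total time is
$$\tilde O\bigl(n+k^2(M+k^2)\bigr)=\tilde O(n+k^4).$$
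The doubled distance is $\mathsf{opt}(0,M)$ plus the weight of the removed nodes.

Finally, try $k=1,2,4,\dots$, making $O(\log n)$ independent time-limited attempts for each value. Every reported cost belongs to an actual alignment. Stop at the first $k$ for which some attempt reports a cost below $k$, and return half the least such cost. If $k$ exceeds $n$, use the cubic algorithm [DMRW10] instead. By Lemma 5.1, the answer and the time bound hold with high probability. ∎

## 6 Periodic Contexts

In this section, we prove Lemma 5.2. A short item is processed explicitly, so assume that $C$ is periodic.

### 6.1 Reduction to Exact Occurrences

Starting at the root of the hole, examine the $O(E)$ nodes $v$ of $G$ whose parentheses lie in the windows. Using longest common extension queries on both sides, find the longest sequence of upcoming steps that occurs as a context around some $G(v)$. Process this *stretch* as described below, process one more step explicitly, and repeat.

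In every iteration except the last, each in-window alignment makes an edit in the processed steps or at the node just below them. So there are $O(1+\beta)$ iterations. It suffices to process a stretch in $\tilde O(kE^2+k^2V)$ time, where $V$ is the increase of $\langle\Phi\rangle$ across the stretch.

Choose a multiple $h$ of the period such that $h$ consecutive steps, called a *round*, have total length in $[11k,15k]$. A stretch with $O(1)$ rounds is processed explicitly. Otherwise, process one round explicitly and call the resulting table $T$.

Number the spine nodes $u_0,u_1,\dots$ upwards from this point. Let $v_j$, for $j\ge-h$, be the corresponding nodes of the occurrence. Round $t$ consists of the indices in $(th,(t+1)h]$. Let $N$ be a multiple of $h$ that leaves between ten and eleven rounds above $u_N$. We compute the table at $u_N$ and finish explicitly.

An extension of $T$ is *live* if it costs less than $\kappa$. It spends less than $E$ in the stretch, so its shifts are within $5E$ of those of the occurrence. Call $(i,j)$ a *pair* if both parentheses of $v_j$ are within $5E$ of those of $v_i$. Then $|i-j|<h$, and each index belongs to $O(E)$ pairs.

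Spine nodes are large and steps have length at most $4k$. Thus a live alignment can match $u_i$ only with a node $v_j$ such that $(i,j)$ is a pair, and it cannot match any $v_j$ with a node of a side tree. Define $z(i,j)=\|G(v_j)\|-\|F(u_i)\|$. This value is invariant under translation by $(h,h)$ and changes by at least two when one index changes.

One side of a round is longer than $5E$. On this side, between $u_i$ and $u_{i'}$, a live alignment passes the parentheses of $v_{i+h},\dots,v_{i'-h}$. By Observation 2.1,
$$\text{leaving }u_{i+1},\dots,u_{i'}\text{ unmatched has excess at least }2(i'-i-2h).\tag{5}$$

We use side graphs with radius $5E$ around the occurrence. To *propagate* a vector is to compute shortest distances from it in a side graph, in either direction. Propagation through $\ell$ characters takes $O(\ell E)$ time and yields all intermediate distances.

Except within $O(k)$ characters of its ends, each side graph is periodic. In $\tilde O(kE^2)$ time, we build its ends and one period, together with distance matrices for $1,2,4,\dots$ rounds. Propagation between any two spine nodes then takes $\tilde O(kE)$ time.

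### 6.2 Hops

Let $D(i,j)$ be the minimum cost of a live alignment of $F(u_i)$ onto $G(v_j)$ that matches at least one of $u_1,\dots,u_i$. Set $D(i,j)=\kappa$ if there is none.

A *hop* from $(i_0,j_0)$ to $(i,j)$ aligns the intervening steps and matches $u_i$ with $v_j$, but matches no other spine node. Its *rank* is $\min(i-i_0,j-j_0)-1$, and its excess is at least four times its rank. An *initial hop* starts from an entry of $T$ instead of a pair.

The value $D(i,j)$ is the minimum of $\kappa$ and the costs of the following options:

- extend $(i-1,j)$ by deleting a step;
- extend $(i,j-1)$ by inserting a step;
- arrive by a hop, possibly an initial one.

Indeed, if both $u_i$ and $v_j$ are unmatched, then matching them does not increase the cost.

**Lemma 6.1.** *Suppose that a hop, or an extension matching no spine node, starts at a pair $(i_0,j_0)$ and passes the next $h$ steps of both forests without matching their spine nodes. Starting instead at $(i_0+h,j_0+h)$ saves at least $4h$. Similarly, if a hop to $(i,j)$ spans more than $h$ steps of both forests, then ending instead at $(i-h,j-h)$ saves at least $4h$.*

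*Proof.* On one side, let $U$ and $W$ be the nodes of the side trees in the removed steps of $F$ and $G$. They have equal weights. Since alignments do not cross, one of these sets is matched only into the other; say $U$ is matched only into $W$.

Let $U'$ be the other nodes matched into $W$. The cost on $U\cup U'\cup W$ is at least $\|U\|+\|U'\|-\|W\|=\|U'\|$, which pays for deleting $U'$. Treat the other side likewise. The $4h$ edited spine parentheses give the saving. For the second statement, note that matching $(i-h,j-h)$ costs the same as matching $(i,j)$. ∎

### 6.3 The Algorithm

Process rounds $0,\dots,9$ explicitly. This gives their values $D$ and a table $T^*$ at $u_{10h}$. Process the later pairs in lexicographic order, as follows. Write $z=z(i,j)$ and $\Phi_0=\min(\kappa,\Phi_T)$, and let $\lambda$ be the maximum length of a step.

**Hops of rank zero.** First compute a tentative value $D'(i,j)\le\kappa$ from step deletions, step insertions, and hops of rank zero.

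Consider the hops across a single step $i$ of $F$, of length $\ell$. If $\ell\le\sqrt E$, scan the $O(E+\ell)$ relevant characters of $Y$ one step at a time, taking the left trees, the right trees, and then the spine node. Maintain a cost for each of the $O(\ell^2)$ pairs of positions in the two sides of step $i$. Transitions are edges of the side graphs, and the values $D(i-1,j_0)$ enter at step boundaries. This takes $O(\ell^2E)$ time.

If $\ell>\sqrt E$, enumerate all $O(E^2)$ hops. Their costs are invariant under translation, so we precompute them for one round, using $O(\ell E^2)$ time per step.

Hops across a single step of $G$ are symmetric; their scans advance as $i$ increases. After $O(kE^2)$ preprocessing, the tentative values take $O(kE\min(\lambda,\sqrt E))$ time per round.

**Near hops.** A hop is *near* if $i-i_0\le3h$. Using a search tree ordered by $z$, compute
$$\Lambda=\min_{i-3h\le i_0<i}\bigl(D(i_0,j_0)+|z-z(i_0,j_0)|\bigr),$$
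where the minimum ranges over pairs. A near hop can improve $D'(i,j)$ only if its rank is at most $\rho=\lfloor(D'(i,j)-\Lambda)/4\rfloor$.

If $\rho\ge1$, evaluate all such hops by propagating from $(i,j)$ towards the hole on both sides. This takes $O(E)$ times the total length of the last $\min(\rho+1,5h)$ steps in the two forests, which is always $O(kE)$.

**Other hops.** Call $(i,j)$ *hot* if
$$D'(i,j)>D(i-h,j-h)+h\qquad\text{or}\qquad D'(i,j)>\Phi_0(z)+i.\tag{6}$$
By Lemma 6.1 and (5), the remaining hops can improve only hot pairs. Each hot pair $(i,j)$ *registers* $(i-h,j-h)$.

An unregistered pair satisfies $D(i_0+h,j_0+h)\le D(i_0,j_0)+h$. By Lemma 6.1, a hop from it that is not near can start one round later at no greater total cost. It therefore suffices to consider hops from registered pairs and continuations of $T^*$. The latter include all initial hops.

For each $r$, propagate a registered pair of round $p$ to $u_{qh}$, where $q$ is the least multiple of $2^r$ exceeding $p$, provided that $qh\le N$. Also propagate it to $u_N$. At each of these nodes, maintain a table holding the entrywise minimum of the resulting alignments.

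A hot pair of round $p'$ evaluates $T^*$ and, for each $r$, the table at $u_{qh}$, where $q$ is the greatest multiple of $2^r$ not exceeding $p'$. It does so by propagating towards the hole. The index in $(p,p']$ divisible by the highest power of two is used by both pairs, so no required hop is missed. Each hot pair takes $\tilde O(kE)$ time.

**Stopping.** Let $c_0$ be a sufficiently large constant, and put $t_0=c_0(1+E/\lambda)$. Stop after a round $t\ge t_0$ if all its pairs satisfy
$$D(i,j)\le\Phi_0(z(i,j))+t/c_0.\tag{7}$$
Lemma 6.2 below shows that $D$ is periodic from then on. In particular, no further registrations are needed.

**The final table.** Alignments matching no spine node above $u_{10h}$ are obtained by propagating the rows and columns of $T^*$. Every other alignment consists of an alignment for a pair $(i,j)$ followed by an extension matching no spine node. Registered pairs have already contributed to the table at $u_N$.

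If $(i,j)$ is unregistered, $i+h\le N$, and the target contains $v_{j+h}$, then Lemma 6.1 lets us move to $(i+h,j+h)$. So we may assume that $i>N-h$, or that an endpoint $y$ of the target lies between the parentheses of $v_j$ and $v_{j+h}$ on its side.

For each side and each of its $O(E)$ endpoints $y$, these pairs lie in $O(1)$ rounds. Propagate from $y$ towards the hole to obtain their distances on this side. Add the values $D$, use the sums as initial distances on the other side, and propagate to $u_N$. The final table takes $\tilde O(kE^2)$ time in total.

### 6.4 Correctness of the Stopping Rule

**Lemma 6.2.** *If a pair $(i,j)$ in a round $t\ge t_0$ satisfies (7), then $D(i+h,j+h)=D(i,j)$.*

*Proof.* A *loop* is a sequence of hops from a pair to its translate by $(h,h)$. We first show that a live alignment for a pair in round $t\ge t_0$ contains a loop of cost zero if its excess in the stretch is at most $t/c_0$.

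By Observation 2.1, the alignment makes at most $t/c_0$ deletions or at most $t/c_0$ insertions. Assume the former. The other case exchanges the roles of the forests.

Let $j^*\in[1,h]$ index a step of length $\lambda$. Call $q$ *good* if the following conditions hold:

- step $j^*+qh$ of $G$ lies in a non-initial hop;
- no hop meeting rounds $q-3,\dots,q+3$ makes a deletion, so this hop spans a single step $i(q)$ of $F$;
- step $i(q)$ has length at least $\lambda/2$.

A failure of only the last condition costs at least $\lambda/2$ insertions. Thus all but $O(1+t/c_0+E/\lambda)=O(t/c_0)$ indices $q\le t$ are good.

For good $q$, put $\phi(q)=i(q)-qh$. By the definition of pairs, the steps strictly between indices $i(q)$ and $j^*+qh$ have total length at most $10E$. Hence $\phi$ takes $O(1+E/\lambda)$ values.

For good $q<q'$, the matched nodes among $u_{i(q)},\dots,u_{i(q')-1}$ have partners among $v_{j^*+qh},\dots,v_{j^*+q'h-1}$. So $\phi(q')-\phi(q)$ is at most the number of deletions in between. The total increase of $\phi$ is therefore at most $t/c_0$, and $\phi$ changes $O(t/c_0)$ times.

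For large $c_0$, we obtain at least $t/10$ disjoint triples $q,q+1,q+2$ of good indices with equal $\phi$. In such a triple, the $2h$ spine nodes starting at $u_{i(q)}$ are matched bijectively with those starting at $v_{j^*+qh}$. This gives a loop.

A loop has net zero, so its entire cost is excess, and a nonzero cost is at least one. Since $t/10>t/c_0$, some loop has cost zero.

Now suppose that $D(i,j)<\kappa$. By (7), an alignment attaining it has excess at most $t/c_0$. Duplicating a zero-cost loop gives $D(i+h,j+h)\le D(i,j)$. This inequality is trivial if $D(i,j)=\kappa$. Thus the translated pair also satisfies (7). If its value is below $\kappa$, removing a zero-cost loop gives the reverse inequality. ∎

### 6.5 Running Time Analysis

Let $\Phi_i(\zeta)$ be the minimum of $\kappa$ and of $\mathrm{cost}+|\zeta-\mathrm{net}|$ over the live alignments of $F(u_i)$. These functions are nondecreasing in $i$. Their total increase $\Delta=\Phi_{N+10h}-\Phi_0$ is pointwise at most the increase of the table potential across the stretch. Hence $\langle\Delta\rangle\le V$, and $(\max\Delta)^2=O(1+V)$ by Observation 2.3.

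For a round $t\ge10$ and $\zeta\in\frac12\mathbb Z$, the *bucket* $(t,\zeta)$ consists of the pairs of round $t$ with $|z(i,j)-\zeta|\le1/4$. Its pairs have distinct indices $i$ and distinct indices $j$, so there are at most $h$ of them. Define its *gain* as
$$g=\Phi_{(t+9)h}(\zeta)-\Phi_{(t-8)h}(\zeta).$$
The gains of all buckets sum to $O(V)$. A pair in the bucket is *settled* if $D'(i,j)\le\Phi_{(t+9)h}(\zeta)+1/4$.

**Lemma 6.3.** *A bucket with gain $g$ has at most $4g$ unsettled pairs.*

*Proof.* The claim is trivial if $g\ge h$ or $\Phi_{(t+9)h}(\zeta)=\kappa$. Otherwise, let $\mathcal W$ attain $\Phi_{(t+9)h}(\zeta)$. Its excess over these 17 rounds is at most $g<h$. By (5), it matches a spine node in the first three rounds and in the last three. The hops between these matches span both indices of every pair in the bucket.

For a hop from net $z_0$ to net $z_1$, define its *loss* as $\mathrm{cost}+|z_1-\zeta|-|z_0-\zeta|$. The loss is at least the excess, and the losses sum to at most $g$.

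A pair $(i,j)$ is settled if $\mathcal W$ reaches it by a hop of rank zero. It is also settled if $\mathcal W$ matches $u_i$ below $v_j$, or $v_j$ below $u_i$. In these two cases, inserting or deleting the intervening steps costs exactly the change in net. Four cases remain, and each contains at most $g$ pairs.

1. $\mathcal W$ reaches $(i,j)$ by a hop of positive rank. Each such hop has excess at least four.
2. Both $u_i$ and $v_j$ are unmatched. The indices in a bucket are distinct, so Observation 2.1 bounds the number of these pairs.
3. The node $v_j$ is inserted and $u_i$ is matched above it. Charge the pair to the hop skipping $v_j$, which ends at some $(i_1,j_1)$ with $i_1\le i$ and $j_1>j$. A hop charged $r$ times inserts at least $2r$ parentheses and has $z_1\ge\zeta-1/4+2r$. If $z_0\ge\zeta$, its loss is its cost plus its net, which is at least $4r$. Otherwise, its loss is at least $2(z_1-\zeta)\ge r$.
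4. The node $u_i$ is deleted and $v_j$ is matched above it. This is symmetric to case 3. ∎

*Proof of Lemma 5.2.* Correctness follows from Sections 6.2–6.4. By Lemma 6.3, there are $O(V)$ unsettled pairs, and each takes $\tilde O(kE)$ time.

For a settled pair, both $\Lambda$ and $D(i-h,j-h)$ are at least $\Phi_{(t-8)h}(\zeta)-1/4$. Hence $\rho\le(g+1/2)/4$, and a near search occurs only if $g\ge1$. Since indices in a bucket are distinct, each step takes part in $O(g)$ of the bucket's searches. These searches take $O(gkE)$ time in total.

A settled pair satisfies the first condition of (6) only if $g>h-1/2$, in which case its whole bucket has $O(g)$ pairs. It satisfies the second condition only if $10<i<\Delta(\zeta)+1/2$. For fixed $\zeta$, this holds for $O(\Delta(\zeta))$ pairs over all rounds. Thus there are $O(V)$ hot pairs. Near searches and hot pairs together take $\tilde O(kEV)$ time.

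It remains to count the rounds. Suppose that a pair in a round $t\ge2t_0$ violates (7), and let $(t,\zeta)$ be its bucket. By Lemma 6.2, its translates violate (7) in every round of $[t/2,t]$.

If one of these translates is settled, then $\Delta(\zeta)\ge t/(2c_0)-1/2$. Otherwise, each of their buckets has gain at least $1/4$, and again $\Delta(\zeta)=\Omega(t)$. So $t=O(1+\sqrt V)$.

The algorithm therefore processes $O(1+E/\lambda+\sqrt V)$ rounds. Their tentative values and tests take time
$$\tilde O\bigl((1+E/\lambda+\sqrt V)\cdot kE\min(\lambda,\sqrt E)\bigr)=\tilde O(kE^2+kEV).$$
A stretch thus takes $\tilde O(kE^2+k^2V)$ time, as required. ∎

## 7 A Matching Lower Bound

In this section, we prove Theorem 1.2. Costs are now counted once per node. Let the graph have vertex set $[N]=\{1,\dots,N\}$. Put $\chi(a,b)=0$ if $ab$ is an edge, and $\chi(a,b)=1$ otherwise, including when $a=b$. Let $K=2N+1$.

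### 7.1 Cliques as Embeddings

The tree $B$ has distinct labels, and some of its leaves are called *slots*. Children are listed from left to right.

- The root has the single child $y_N$.
- For $c\in[N]$, the children of $y_c$ are a slot, $y_{c-1}$, and a slot.
- The children of $y_0$ are $q_{1,K}$, the slots $s_0,\dots,s_{N+1}$, and then $q_{2,K},x_0,q_{3,K}$.
- For $a\in[N]$, the children of $x_{a-1}$ are a slot, $x_a$, and a slot.
- For $\gamma\in\{1,2,3\}$ and $1<r\le K$, the children of $q_{\gamma,r}$ are $q_{\gamma,r-1}$ and a slot.

The root of $A_i$ has a single child labeled $\mathsf y_i$. Its children are leaves labeled
$$p_{1,1},\dots,p_{1,K},\ \mathsf s_i,\ p_{2,1},\dots,p_{2,K},\ \mathsf x_i,\ p_{3,1},\dots,p_{3,K}.$$
All trees $A_i$ have the same root label. The following pairs of labels are *allowed*, where $a,b,c,\sigma,\tau\in[N]$.

| Label in $A_i$ | Label in $B$ | Score |
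|---|---|---|
| root | root | $0$ |
| $\mathsf x_i$ | $x_a$ | $2a+\chi(i,a)$ |
| $\mathsf s_i$ | $s_b$ | $\chi(i,b)$ |
| $\mathsf y_i$ | $y_c$ | $2c+\chi(i,c)$ |
| any $p_{\gamma,r}$ | any slot | $3K$ |
| $p_{\gamma,\sigma+1}$ | $q_{\gamma,\sigma+\tau+1}$ | $K-(\sigma+\tau+1)+\chi_\gamma(\sigma,\tau)$ |

Here $\chi_1=\chi_3=\chi$ and $\chi_2(\sigma,\tau)=\chi(N+1-\sigma,\tau)$. An *embedding* is an alignment that matches every node of $A_i$ through an allowed pair. Set
$$\theta=9K(K-1)+(3K-2)-(N+2).$$

**Lemma 7.1.** *Every embedding of $A_i$ into $B$ has total score at least $\theta$. Score $\theta$ is attainable if and only if $i$ belongs to a 4-clique.*

*Proof.* For each $\gamma$, the nodes $q_{\gamma,r}$ are nested, so at most one of them is used. If none is used for some $\gamma$, the score is at least $3K(3K-2)>\theta$.

Otherwise, let $a,b,c,\sigma_\gamma,\tau_\gamma$ be the chosen indices, and put $r_\gamma=\sigma_\gamma+\tau_\gamma+1$. Exactly $3K-2$ leaves are matched with slots. A usable slot lies below $y_c$, but not below $x_a$ or any $q_{\gamma,r_\gamma}$. The number of usable slots is
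$$L=2a+2c+(N+2)+\sum_\gamma(K-r_\gamma)\ge3K-2.$$
The score is $9K(K-1)+L-(N+2)$ plus six values of $\chi$. So it is at least $\theta$, with equality exactly when all usable slots are occupied and the six values vanish.

Compare the numbers of leaves and slots from left to right. All usable slots are occupied exactly when
$$\sigma_1=c,\qquad\tau_1=b,\qquad\sigma_2=N+1-b,\qquad\tau_2=a=\sigma_3,\qquad\tau_3=c.$$
Conversely, these equalities define an embedding for every $a,b,c\in[N]$. Its six values of $\chi$ test the six pairs in $\{i,a,b,c\}$. ∎

### 7.2 Combining the Instances

*Proof of Theorem 1.2.* Obtain $A^\circ$ from $A_i$ by replacing the root label and the labels $\mathsf x_i,\mathsf s_i,\mathsf y_i$ with four new labels independent of $i$. Allow each replaced label to pair with its replacement. The score is $\theta+1$ for the root and $0$ for the other three. Define
$$F=A_1B\,A_2B\cdots A_NB,\qquad G=(A^\circ B)^{N+1},\qquad\eta=\frac1{N(\theta+1)}.$$

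Set $w(a,\varepsilon)=1$ for labels of the trees $A_i$, and $w(a,\varepsilon)=2$ for all other labels. An allowed pair has distance $1+\eta\cdot\mathrm{score}$, and every other pair of distinct labels has distance $2$. All nonzero values lie in $[1,2]$, so $w$ is a normalized metric.

Let $W=O(N)$ be the cost of inserting $A^\circ B$. The cost of an alignment equals $W$ plus the following nonnegative terms:

- $2w(a,\varepsilon)$ for each deleted node with label $a$;
- $w(a,b)+w(a,\varepsilon)-w(b,\varepsilon)$ for each label $a$ of $F$ matched with a label $b$ of $G$.

The second term is zero for equal labels. It is $\eta\cdot\mathrm{score}$ for an allowed pair in the stated direction. Every other term is at least one.

Suppose that the cost is less than $W+1$. Then no node is deleted, and all relabelings are allowed. Each $A_i$ is either mapped into a copy of $A^\circ$, with score at least $\theta+1$, or embedded into a copy of $B$. The total score is less than $N(\theta+1)$, so some embedding has score $\theta$. By Lemma 7.1, the graph has a 4-clique.

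Conversely, suppose that $i$ belongs to a 4-clique. Map $A_jB$ to the $j$th copy of $A^\circ B$ for $j<i$, and to the $(j+1)$st copy for $j>i$. Embed $A_i$ into the $i$th copy of $B$ with score $\theta$, and map the tree following $A_i$ to the $(i+1)$st copy of $B$. The cost is $W+1-\eta$.

Thus $\mathsf{ted}^w(F,G)<W+1$ if and only if the graph has a 4-clique. In all cases, mapping each $A_jB$ to the $j$th copy of $A^\circ B$ shows that the distance is at most $W+1=O(N)$. The forests and the weight table have size $O(N^2)$. ∎
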